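\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\eps}{\epsilon}
\newcommand{\drev}{\textnormal{\textsc{DRev}}}
\newcommand{\srev}{\textnormal{\textsc{SRev}}}
\newcommand{\brev}{\textnormal{\textsc{BRev}}}

\begin{document}

\title{On the Hardness of Optimal Deterministic Mechanisms\\ for an Additive Buyer: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chen, Matikas, Paparas and Yannakakis: finding a revenue-optimal deterministic mechanism for one additive buyer with independent values is \#P-hard, even if every item has two possible values and the optimum is promised to be unique and to consist of item prices together with one price for the grand bundle. The same instances give the \#P-hardness of
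\begin{enumerate}
\item deciding whether it is optimal to sell the items separately,
\item deciding whether it is optimal to sell only the grand bundle, and
\item evaluating the best revenue of a deterministic mechanism.
\end{enumerate}
The central step is to show that one of two explicit mechanisms beats all others. We do this in about a page, by bounding the price paid at each valuation. The only outside result we use is Valiant's theorem on the permanent.
\end{abstract}

\section{Introduction}

A television provider carries $n$ channels and knows from its records how much a new subscriber is likely to value each of them. It can price the channels one by one, sell packages, or do both. Which price list earns the most?

This is the \emph{optimal bundle-pricing} problem. A seller has $n$ items, and the buyer's values for them are drawn from a product distribution $\calF=\calF_1\times\cdots\times\calF_n$. The buyer is \emph{additive}: a bundle is worth the sum of the values of its items. The seller posts a menu of bundles with prices. The buyer takes an entry that maximizes value minus price, where taking nothing is free and ties go to the higher price. Maximizing the expected payment over all menus is the same as designing a revenue-optimal deterministic mechanism.

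Some menus are very easy to describe. An \emph{item-pricing} has one price per item, and a \emph{grand-bundle pricing} has a single price for the set of all items. A \emph{discounted item-pricing} makes both offers at once and lets the buyer choose. Chen, Matikas, Paparas and Yannakakis \cite{CMPY18} proved that the optimal menu is \#P-hard to find even when it is known to be of this last kind. Their proof has two tasks:
\begin{enumerate}
\item to build an instance with two simple menus whose revenues are hard to compare;
\item to show that every other menu does worse than the better of the two.
\end{enumerate}
The second task accounts for most of its length. We choose the instance so that both tasks become short.

\subsection{Our Results}

We write $\drev(\calF)$, $\srev(\calF)$ and $\brev(\calF)$ for the largest expected revenue of an arbitrary menu of bundles, of an item-pricing, and of a grand-bundle pricing. We give a new proof of the main theorem of \cite{CMPY18}, with no weakening of the statement.

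\begin{theorem}\label{thm:main}
Optimal bundle-pricing is \#P-hard on instances in which every $\calF_i$ has support size $2$, under the promise that the optimal solution is unique and is a discounted item-pricing.
\end{theorem}

The consequences drawn in \cite{CMPY18} follow from our instances as well.

\begin{corollary}\label{cor:main}
Given a product distribution $\calF$ with supports of size $2$, it is \#P-hard
\begin{enumerate}
\item to decide whether $\drev(\calF)=\srev(\calF)$;
\item to decide whether $\drev(\calF)=\brev(\calF)$;
\item to compute $\drev(\calF)$;
\item to compute the bundle that an optimal solution assigns to a given valuation.
\end{enumerate}
\end{corollary}

\subsection{Related Work}

For one item, a posted price is optimal \cite{Mye81}. For an additive buyer with independent values, the better of item-pricing and grand-bundle pricing earns a constant fraction of the optimal revenue \cite{BILW14}, but exact optimization is hard in several forms. Daskalakis, Deckelbaum and Tzamos proved \#P-hardness for the best grand-bundle price \cite{DDT12} and for the best menu of lotteries \cite{DDT14}. Neither result gives Theorem~\ref{thm:main}, since the first restricts the menu and the optimal menus in the second are randomized. Recently Liu, Liu and Wang \cite{LLW26} used duality and a stability argument to prove \#P-hardness for i.i.d.\ items, on instances where a grand-bundle pricing is optimal. Their result covers deterministic mechanisms, but its support size grows with the number of items. To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the original one.

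We owe the outline of our reduction to \cite{CMPY18} and \cite{DDT12}. Items that are rarely high, one extra item that makes two prices compete, and a binary search on its probability that reveals a tail probability all appear in \cite{DDT12}. From \cite{CMPY18} we take the special item with a huge value, the two candidate solutions, and the choice of envy constraints. We also take their idea that selling a low-valued item to one valuation prevents the sale of the special item to another (Claim 4.9 there; numbers refer to the arXiv version).

The proof in \cite{CMPY18} identifies the optimum through four exchange arguments, each of which alters a solution and then checks feasibility and revenue again. We never alter a solution. The savings come from the following changes.
\begin{enumerate}
\item Our low values are much larger than the gaps between high and low values. The most likely valuation is then forced to buy everything, and its price caps all other prices. This replaces their Lemmas 4.3--4.5.
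\item The gaps are integers, and we only need to locate that price to within $1$. This replaces the shortest-path argument and the case analysis of their Lemma 4.6.
\item We pad the counting problem so that it satisfies one condition, in place of their two, and we arrange that a single lost sale of the special item outweighs all possible gains. This replaces the four-way classification and the double counting in their Lemma 4.8.
\item We encode a tail probability, as in \cite{DDT12}, instead of a number of sets of one size. The two revenues are then compared by an exact identity, and the problem COMP of \cite{CDO15} is not needed.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Each $\calF_i$ is given by its support and its probabilities, as rational numbers in binary. For a valuation $\vv$ in the support of $\calF$ and a bundle $X$, let $\vv(X)=\sum_{i\in X}v_i$. A \emph{solution} assigns to each such $\vv$ a bundle $X_\vv$ and a real price $\pi_\vv$; we say that $\vv$ \emph{gets} $X_\vv$ and \emph{pays} $\pi_\vv$. The utility of $\vv$ is $u(\vv)=\vv(X_\vv)-\pi_\vv$. The solution is \emph{feasible} if all utilities are nonnegative and no valuation $\ww$ envies another valuation $\vv$:
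\begin{equation}\label{eq:envy}
u(\ww)\ \ge\ \ww(X_\vv)-\pi_\vv\ =\ u(\vv)+\ww(X_\vv)-\vv(X_\vv).
\end{equation}
The buyer's choices from any menu form a feasible solution. The problem is to find a feasible solution of maximum \emph{revenue} $\sum_\vv\Pr[\vv]\cdot\pi_\vv$. This is the standard integer program of \cite{CMPY18}, and uniqueness in Theorem~\ref{thm:main} refers, as it does there, to the solutions of this program.

The output may have any format from which $X_\vv$ can be computed in polynomial time for a given $\vv$, such as the list of prices of a discounted item-pricing. As usual, \#P-hardness is under polynomial-time Turing reductions. Every instance that we query will satisfy the promise. We rely on one known result.

\begin{theorem}[Valiant \cite{Val79}]\label{thm:valiant}
Counting the perfect matchings of a bipartite graph is \#P-hard.
\end{theorem}

\section{Hardness of Optimal Bundle-Pricing}\label{sec:hard}

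We prove Theorem~\ref{thm:main} by a reduction from the following problem, which we call TAIL. We are given positive integer weights $d_1,\ldots,d_n$ and a positive integer $\alpha$ such that
\begin{equation}\label{eq:pad}
\text{the indices of minimum weight have total weight at least $\alpha$.}\tag{$*$}
\end{equation}
For $S\subseteq[n]$ let $d(S)=\sum_{i\in S}d_i$. Call $S$ \emph{light} if $d(S)\le\alpha-1$, and \emph{heavy} if $d(S)\ge\alpha$. Put
\[
\Delta=d([n]),\qquad M=5n\Delta,\qquad \Pr[S]=\frac{(M-1)^{n-|S|}}{M^n},\qquad K=M^n\sum_{S\text{ light}}\Pr[S].
\]
Thus $\Pr[S]$ is the probability of obtaining $S$ when each index is picked independently with probability $1/M$. The number $K$ is an integer, and $K<M^n$ because $[n]$ is heavy. The last part of the input is an integer $k$ with $1\le k\le M^n$, and the question is whether $K<k$.

The purpose of condition \eqref{eq:pad} is the following property.

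\begin{lemma}\label{lem:pivot}
If $T$ is light and $i\in[n]\setminus T$, then there is a heavy set $S\supseteq T\cup\{i\}$ such that $S\setminus\{i\}$ is light.
\end{lemma}
\begin{proof}
Start from $S=T\cup\{i\}$. As long as $S$ is light, add to it a new index of weight $\min_j d_j$; one exists by \eqref{eq:pad}. If nothing is added, then $S\setminus\{i\}=T$. Otherwise the last index $j$ added gives $d(S)-d_i\le d(S)-d_j<\alpha$.
\end{proof}

\subsection{\#P-Hardness of TAIL}

We use the familiar encoding of exact covers as subset sums \cite{Kar72}.

\begin{lemma}\label{lem:tail}
\textnormal{TAIL} is \#P-hard, even on instances that have a nonempty light set.
\end{lemma}
\begin{proof}
An oracle for TAIL lets us compute $K$ by binary search on $k$. Let $G$ be a bipartite graph with $m$ edges on the vertices $0,\ldots,2r-1$, where $r\ge1$. Let $n=m+r+1$ and $b=n+1$. Each edge $\{y,z\}$ becomes an index of weight $b^{2r}+b^y+b^z$, and the other $r+1$ indices are dummies of weight $b^{2r}$. Let
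\[
t=r\,b^{2r}+\sum_{y=0}^{2r-1}b^y.
\]
We have $b^{2r}<t<(r+1)b^{2r}$. So for both $\alpha=t$ and $\alpha=t+1$, a single dummy is light and \eqref{eq:pad} holds.

No carries occur when at most $n$ weights are added in base $b$. Hence $d(S)=t$ if and only if $|S|=r$ and each vertex lies on exactly one edge of $S$, that is, $S$ is a perfect matching. Since $M$ does not depend on $\alpha$, the values of $K$ for $\alpha=t+1$ and $\alpha=t$ differ by $(M-1)^{n-r}$ times the number of perfect matchings. The lemma follows from Theorem~\ref{thm:valiant}.
\end{proof}

\subsection{The Reduction}

Given an instance of TAIL, let
\[
\sigma=M^{n+2}\qquad\text{and}\qquad\eps=\frac{\alpha}{kM^2}.
\]
The distribution $\calF$ has $n$ \emph{ordinary} items and one \emph{special} item:
\begin{center}
\begin{tabular}{l|ccc}
 & low value & high value & probability of the high value\\ \hline
ordinary item $i\in[n]$ & $M$ & $M+d_i$ & $1/M$\\
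special item & $\sigma$ & $\sigma+\alpha$ & $1-\eps$
\end{tabular}
\end{center}
All these numbers can be computed in polynomial time. From $k\le M^n$, $\Pr[S]\ge M^{-n}$ and $M=5n\Delta$ we get, respectively,
\begin{equation}\label{eq:size}
\eps\sigma\ge\alpha,\qquad \sigma\Pr[S]\ge M^2\ \text{ for all $S$},\qquad nM+\Delta<M^2.
\end{equation}
The last inequality says that the ordinary items together are always worth less than $M^2$. Since $\alpha\le\Delta$, we also have $0<\eps<1/M$, and the union bound gives
\begin{equation}\label{eq:prob}
\Pr[\emptyset]\ge1-\frac nM>1-\frac1\alpha,\qquad (1-\eps)\Pr[\emptyset]\ge1-\frac{n+1}M>\frac12.
\end{equation}

\subsection{Plan of the Proof}

Section~\ref{sec:two} describes two discounted item-pricings that differ only in the price of the grand bundle. Section~\ref{sec:opt} shows that no other feasible solution earns as much as the better of them. The argument follows one number, the price $P$ paid by the most likely valuation. If $P$ is at most the lower of the two bundle prices, we obtain the first solution at once. Otherwise $P$ is within $1$ of the higher one, and no valuation pays more than it does in the second solution. Section~\ref{sec:finish} shows that the second solution is the better one exactly when $K<k$.

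\subsection{Notation and the two candidates}\label{sec:two}

For $S\subseteq[n]$, let $S^-$ and $S^+$ be the two valuations whose set of high ordinary items is $S$; the special item is low in $S^-$ and high in $S^+$. Their probabilities are $\eps\Pr[S]$ and $(1-\eps)\Pr[S]$. Let
\[
L=nM+\sigma
\]
be the sum of the low values. The grand bundle is worth $L+d(S)$ to $S^-$ and $L+d(S)+\alpha$ to $S^+$.

Both candidates offer every item at its high value, so buying individual items never gives positive utility. By the tie-breaking rule, a valuation buys the grand bundle if it is worth at least its price, and otherwise buys exactly its high items.
\begin{description}
\item[Solution 1.] The grand bundle costs $L$, and every valuation buys it.
\item[Solution 2.] The grand bundle costs $L+\alpha$. For each light $T$, the valuation $T^-$ buys $T$ and pays its full value $M|T|+d(T)$. All other valuations buy the grand bundle.
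\end{description}
Let $R_1=L$ and $R_2$ be the revenues of these two feasible solutions.

\subsection{No other solution is optimal}\label{sec:opt}

\begin{lemma}\label{lem:main}
A feasible solution with revenue $R\ge\max(R_1,R_2)$ is either Solution 1 or Solution 2.
\end{lemma}

Fix such a solution, and let $P$ be the price paid by $\emptyset^+$. We prove the lemma through four claims.

\begin{claim}\label{cl:grand}
The valuation $\emptyset^+$ gets the grand bundle.
\end{claim}
\begin{proof}
The grand bundle is never worth more than $L+2\Delta$, so no valuation pays more than that. Every item is worth at least $M$, so if $\emptyset^+$ missed an item it would pay at most $L+2\Delta-M$. Its probability exceeds $1/2$ by \eqref{eq:prob}, and we would have $R\le L+2\Delta-M/2<L$.
\end{proof}

Therefore $u(\emptyset^+)=L+\alpha-P$, and in particular $P\le L+\alpha$. Since no valuation envies $\emptyset^+$ and all values are positive,
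\begin{equation}\label{eq:cap}
\text{every valuation pays at most $P$, and it pays $P$ only if it gets the grand bundle.}
\end{equation}
In the other direction, $\emptyset^+$ does not envy $S^-$. For a bundle $X$ that contains the special item we have $\emptyset^+(X)-S^-(X)\ge\alpha-d(S)$. If $S^-$ gets such a bundle, \eqref{eq:envy} gives $L+\alpha-P\ge u(S^-)+\alpha-d(S)$. That is,
\begin{equation}\label{eq:special}
\text{if $S^-$ gets the special item, then $u(S^-)\le L+d(S)-P$.}
\end{equation}

If $P\le L$, then \eqref{eq:cap} and $R\ge L$ force every valuation to pay $P=L$ and to get the grand bundle. This is Solution 1. \emph{From now on we assume that $P>L$.}

\begin{claim}\label{cl:price}
$P>L+\alpha-1$. Hence $u(S^-)<d(S)-\alpha+1$ whenever $S^-$ gets the special item.
\end{claim}
\begin{proof}
Utilities are nonnegative, so by \eqref{eq:special} the valuation $\emptyset^-$ does not get the special item. It therefore pays at most $nM=L-\sigma<P-\sigma$. Every other valuation pays at most $P$, so by \eqref{eq:size} and \eqref{eq:prob},
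\[
L\le R\le P-\eps\sigma\Pr[\emptyset]<P-(\alpha-1).
\]
Substituting this bound on $P$ in \eqref{eq:special} gives the second statement.
\end{proof}

\begin{claim}\label{cl:heavy}
The valuation $S^-$ gets the special item if and only if $S$ is heavy.
\end{claim}
\begin{proof}
If $S$ is light and $S^-$ gets the special item, then Claim~\ref{cl:price} gives $u(S^-)<0$, which is impossible.

Suppose that $S$ is heavy and $S^-$ does not get the special item. We compare payments with those of Solution 2. The valuation $S^-$ pays less than $M^2$, whereas in Solution 2 it pays more than $\sigma$. Each $T^-$ with $T$ light also pays less than $M^2$, whereas in Solution 2 it pays at least $0$. Every other valuation pays at most $P\le L+\alpha$, and $L+\alpha$ is what it pays in Solution 2. By \eqref{eq:size},
\[
R-R_2<\eps\Big((M^2-\sigma)\Pr[S]+M^2\sum_{T\text{ light}}\Pr[T]\Big)\le\eps\big(M^2-\sigma\Pr[S]\big)\le0,
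\]
contradicting $R\ge R_2$.
\end{proof}

\begin{claim}\label{cl:light}
If $T$ is light, then $T^-$ gets a subset of $T$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:heavy}, $T^-$ does not get the special item. Suppose that it gets an ordinary item $i\notin T$, and take $S$ from Lemma~\ref{lem:pivot}. Every item is worth at least as much to $S^-$ as to $T^-$, and item $i$ is worth $d_i$ more. So $u(S^-)\ge d_i$ by \eqref{eq:envy}. On the other hand, $S^-$ gets the special item because $S$ is heavy. Claim~\ref{cl:price} then gives $u(S^-)<d(S)-\alpha+1\le d_i$, where the last step holds because $S\setminus\{i\}$ is light. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Only the case $P>L$ is left. By Claim~\ref{cl:light}, each $T^-$ with $T$ light pays at most $M|T|+d(T)$, with equality only if it gets $T$. By \eqref{eq:cap} and $P\le L+\alpha$, every other valuation pays at most $L+\alpha$, with equality only if it gets the grand bundle. These bounds are the payments of Solution 2. Since $R\ge R_2$, all of them are tight, and the solution is Solution 2.
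\end{proof}

\subsection{Finishing the reduction from TAIL}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Solution 2, a valuation $T^-$ with $T$ light pays $\sigma+\eta_T$ less than $L+\alpha$, where
\[
\eta_T=M(n-|T|)+\alpha-d(T),\qquad 0<\eta_T\le nM+\Delta<M^2.
\]
Let $\eta=M^{-2}\sum_{T\text{ light}}\Pr[T]\,\eta_T$. As $\emptyset$ is light, we have $0<\eta<1$. Using $\alpha=\eps M^2k$ and $\sigma\sum_{T\text{ light}}\Pr[T]=M^2K$, we obtain
\[
R_2-R_1=\alpha-\eps\sum_{T\text{ light}}\Pr[T]\,(\sigma+\eta_T)=\eps M^2\,(k-K-\eta).
\]
Since $k$ and $K$ are integers, $R_2>R_1$ if $K<k$, and $R_2<R_1$ if $K\ge k$. By Lemma~\ref{lem:main}, the unique optimal solution is Solution 2 in the first case and Solution 1 in the second, so $\calF$ satisfies the promise. The valuation $\emptyset^-$ gets nothing in Solution 2 and everything in Solution 1. Its bundle therefore answers the instance of TAIL, and the theorem follows from Lemma~\ref{lem:tail}.
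\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have just proved part 4. Part 3 holds because $\drev(\calF)=L$ exactly when $K\ge k$. For parts 1 and 2, take an instance of TAIL with a nonempty light set $T$.

If $K\ge k$, then $\srev(\calF)=\brev(\calF)=\drev(\calF)=L$: price every item at its low value, or price the grand bundle at $L$. If $K<k$, then Solution 2 is the only optimal solution. It does not arise from an item-pricing, because $\emptyset^-$ and $[n]^-$ have the same value for the special item and only the latter gets it. It does not arise from a grand-bundle pricing, because $T^-$ gets some but not all of the items. Hence $\drev(\calF)$ exceeds both $\srev(\calF)$ and $\brev(\calF)$.
\end{proof}

\section{Conclusions}

We proved the hardness theorem of Chen et al.\ and its corollaries directly from the hardness of the permanent. Once the low values are large, the price paid by one valuation controls the whole menu, and optimality and uniqueness come from the same comparison of payments.

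Like the original proof, ours uses exponentially large values, and the revenues of the two candidates are extremely close. It therefore does not address two natural questions. How hard is optimal bundle-pricing when the values and probabilities are written in unary? How well can $\drev(\calF)$ be approximated in polynomial time?

\end{document}
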